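\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gr}{\mathcal G_G}
\newcommand{\I}{\mathbf I}
\newcommand{\Al}{\operatorname{Al}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ul}{\underline\lambda}

\begin{document}

\title{Saturation via the affine flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex semisimple group with Langlands dual $G^\vee$. Tensor product multiplicities for $G^\vee$ count the components of largest possible dimension in the fibers of the convolution map of the affine Grassmannian of $G$. Braverman and Gaitsgory \cite{BG} lifted this to an isomorphism of crystals. The fibers can be non-empty only if the coweights satisfy the generalized triangle inequalities and a congruence. Kapovich, Leeb and Millson \cite{KLM3} showed that these conditions are not sufficient in general. They become sufficient once the coweights are multiplied by a number $k_G$, which equals $12$ for $F_4$ and $60$ for $E_8$.

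We show that for an even number of \emph{regular} coweights the conditions are sufficient as they stand, in every type. For an odd number of regular coweights it is enough to multiply by $2$. In the even case the result holds already in the affine flag variety, and it survives a twist by Frobenius, which gives an Iwahori version of the converse to Mazur's inequality. The proof is uniform and rests on a monotone map of a Bruhat order. It produces a point of the fiber and not a component of largest dimension, so it does not prove the saturation conjecture for tensor products.
\end{abstract}
\maketitle

\section{Basic results about saturation}

\subsection{Notation}
Let $\Bbbk$ be an algebraically closed field, $\K=\Bbbk((t))$ and $\OO=\Bbbk[[t]]$. We take $\Bbbk=\CC$ unless stated otherwise. Let $G$ be a semisimple group of adjoint type, split over the prime field, with Weyl group $W$. We write $\Lam$ for its coweight lattice, $\Lam^+$ for the dominant coweights and $Q\subset\Lam$ for the coroot lattice. Let $2\rho^\vee$ be the sum of the positive roots. A coweight is \emph{regular} if no root vanishes on it.

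For $\lam\in\Lam$ let $t^\lam\in G(\K)$ be the corresponding element. Let $\kappa:G(\K)\to\Lam/Q$ be the homomorphism which is trivial on $G(\OO)$ and sends $t^\lam$ to the class of $\lam$. Let $\I\subset G(\OO)$ be the standard Iwahori subgroup.

For $\lam\in\Lam^+$ let $V(\lam)$ be the irreducible representation of $G^\vee$ with highest weight $\lam$. Finally, $k_G$ is the least common multiple of the coefficients of the highest roots of the simple factors of $G$.

\subsection{Convolution fibers}
Let $\Gr=G(\K)/G(\OO)$, and let $\Gr^\lam$ be the $G(\OO)$-orbit of $t^\lam$. For $\ul=(\lam_1,\dots,\lam_n)\in(\Lam^+)^n$ we denote by $\PP(\ul)$ the fiber over the base point of the convolution map
$$\Gr^{\lam_1}\star\dots\star\Gr^{\lam_n}\longrightarrow\Gr .$$
Here the orbits are used, not their closures. Thus $\PP(\ul)$ is non-empty if and only if
$$1\in G(\OO)t^{\lam_1}G(\OO)t^{\lam_2}\cdots G(\OO)t^{\lam_n}G(\OO).$$
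Applying $\kappa$, we see that this forces $\sum\lam_j\in Q$.

One has $\dim\PP(\ul)\le\langle\sum\lam_j,\rho^\vee\rangle$. The number of irreducible components of exactly this dimension is
$$c(\ul)=\dim\big(V(\lam_1)\otimes\dots\otimes V(\lam_n)\big)^{G^\vee}$$
(cf.\ \cite{MV}, \cite{BG}). In particular, $c(\ul)\neq0$ implies $\PP(\ul)\ne\emptyset$.

\subsection{The triangle inequalities}
Let $\B$ be the Bruhat--Tits building of $G(\K)$ and let $d$ be its vector valued distance; both are recalled in Sect.~\ref{building}. Let $O_\lam$ be the coadjoint orbit through $\lam$ of a compact form of $G^\vee$.

\begin{thm}[\cite{KLM1}, \cite{KLM2}, \cite{KLM3}]\label{cone}
For $\ul\in(\Lam^+)^n$ the following are equivalent.
\begin{enumerate}
\item $c(N\ul)\ne0$ for some integer $N>0$.
\item $\PP(N\ul)\neq\emptyset$ for some integer $N>0$.
\item $0\in O_{\lam_1}+\dots+O_{\lam_n}$.
\item There are points $x_0,x_1,\dots,x_n=x_0$ of $\B$ with $d(x_{j-1},x_j)=\lam_j$ for all $j$.
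\end{enumerate}
\end{thm}

These conditions are described by finitely many homogeneous linear inequalities. When they hold we say that $\ul$ \emph{satisfies the triangle inequalities}. The points in (4) are arbitrary points of $\B$, whereas $\PP(\ul)\neq\emptyset$ means that they can be chosen in the subset $\Gr\subset\B$.

\subsection{Known saturation theorems}\label{known}
Suppose that $\ul$ satisfies the triangle inequalities and that $\sum\lam_j\in Q$. The following results are usually stated for $n=3$.

Knutson and Tao \cite{KT} proved that $c(\ul)\ne0$ in type $A$. Kapovich and Millson \cite{KM1} conjectured the same for simply laced groups, and also for regular coweights in all types. The simply laced conjecture was proved for $D_4$ in \cite{KKM}, for $D_5$ and $D_6$ in \cite{Ki}, and for every $D_m$ in \cite{OAI}.

For general $G$ it is shown in \cite{KLM3} that $\PP(k_G\ul)\neq\emptyset$. Examples in rank two are given there in which $\PP(\ul)$ is empty. The next theorem then yields $c(k_G^2\ul)\ne0$.

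\begin{thm}[\cite{KM2}]\label{KM}
Let $\lam,\mu,\nu\in\Lam^+$. If $t^\nu\in G(\OO)t^\lam G(\OO)t^\mu G(\OO)$, then $V(k_G\nu)$ occurs in $V(k_G\lam)\otimes V(k_G\mu)$.
\end{thm}

\section{Basic results about the building}\label{building}

In this section $\Bbbk$ is any algebraically closed field. The facts quoted without proof can be found in \cite{AB} and \cite{T}.

\subsection{Apartments and alcoves}\label{apartments}
The building $\B$ is a CAT(0) space on which $G(\K)$ acts by isometries. It is the union of its apartments, the translates of $\A=\Lam\otimes\RR$. We normalize the action so that $t^\lam$ acts on $\A$ as the translation by $\lam$. The orbit of the origin $o\in\A$ is identified with $\Gr$.

Alcoves are always taken to be closed. Any two alcoves lie in a common apartment. Apartments are subcomplexes of $\B$, and they are convex both for geodesics and for minimal galleries. Let $\mathfrak a\subset\A$ be the alcove fixed by $\I$. The group $\I$ is transitive on the apartments containing $\mathfrak a$, and
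\begin{equation}\label{iwahori}
\I=\{g\in G(\K)\mid g\mathfrak a=\mathfrak a,\ \kappa(g)=0\}.
\end{equation}

The vector distance $d$ is the $G(\K)$-invariant function on $\B\times\B$ whose value at $x,y\in\A$ is the dominant $W$-conjugate of $y-x$.

Let $W_{\rm aff}=W\ltimes Q$. For alcoves $c,c'$ we write $\delta(c,c')\in W_{\rm aff}$ for their relative position. Inside one apartment we have $\delta(c,c'')=\delta(c,c')\delta(c',c'')$, and $c'$ is determined by $c$ and $\delta(c,c')$.

The group $\Lam/Q$ acts on the affine Dynkin diagram, and hence on the types of vertices and on the Coxeter group $W_{\rm aff}$. We denote the action of the class of $\lam$ by $\sigma_\lam$. It preserves the Bruhat order. Suppose that $x,y$ lie in an apartment $A$ and that $d(x,y)=\lam\in\Lam^+$. Then the translation $\tau$ of $A$ taking $x$ to $y$ permutes the alcoves of $A$ and acts on types by $\sigma_\lam$. In particular,
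\begin{equation}\label{translate}
\delta(\tau c,\tau c')=\sigma_\lam(\delta(c,c')).
\end{equation}

For an alcove $c$ of an apartment $A$, let $r_{A,c}:\B\to A$ be the retraction centered at $c$. It does not increase distances. It maps each alcove $f$ isometrically, preserving types, onto the alcove $f'\subset A$ with $\delta(c,f')=\delta(c,f)$.

\subsection{Alcoves around a point}
For $x\in\B$ let $\Al(x)$ be the set of alcoves containing $x$. Their relative positions form a finite standard parabolic subgroup $W_x\subset W_{\rm aff}$, whose longest element we denote by $w_x$. The set $\Al(x)$ is the flag variety of the reductive quotient of the parahoric subgroup attached to $x$. This quotient has Weyl group $W_x$, and $\delta$ is the usual relative position of flags.

The union of the alcoves in $\Al(x)$ is convex. Indeed, two of its points lie in an apartment containing $x$, and in this apartment the union is cut out by the walls not passing through $x$.

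\subsection{The Demazure product}
Let $*$ be the Demazure product on $W_x$. It is associative, and for a simple reflection $s$ the element $u*s$ is the longer of $u$ and $us$. The element $u*a$ is the maximum of the set $\{ua'\mid a'\le a\}$ in the Bruhat order. Consequently
\begin{equation}\label{monotone}
a\le a'\quad\Longrightarrow\quad u*a\le u*a'.
\end{equation}
The following lemma is well known.

\begin{lem}\label{demazure}
Let $c,c'\in\Al(x)$, $u=\delta(c',c)$ and $a\in W_x$. The alcoves $f$ with $\delta(c',f)=u*a$ form a non-empty open subset of the Schubert cell $\{f\mid\delta(c,f)=a\}$.
\end{lem}

\begin{proof}
Choose a reduced expression $a=s_1\cdots s_l$. The points of the cell are the ends of the galleries $c=f_0,f_1,\dots,f_l$ with $\delta(f_{i-1},f_i)=s_i$. At each step $\delta(c',f_i)$ equals either $\delta(c',f_{i-1})$ or $\delta(c',f_{i-1})s_i$. Hence $\delta(c',f_l)\le u*a$, and so equality is an open condition on the cell.

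In each panel, every alcove but one gives the longer of the two possible positions. A panel has at least three alcoves, so we can choose $f_i\neq f_{i-1}$ giving the longer position at every step. Then $\delta(c',f_l)=u*a$.
\end{proof}

\begin{lem}\label{generic}
Let $c,c'\in\Al(x)$. There is an alcove $e\in\Al(x)$ with the following property. If an apartment $A$ contains $c$ and $e$, then every $f\in\Al(x)$ lying in $A$ satisfies
$$\delta(c',f)=\delta(c',c)*\delta(c,f).$$
\end{lem}

\begin{proof}
View $c$ as a Borel subgroup of the reductive quotient at $x$, with unipotent radical $U$. Choose a maximal torus in it, and index its fixed points $e_a\in\Al(x)$ by $a=\delta(c,e_a)\in W_x$. The Schubert cells are the orbits $Ue_a$. Since $U$ is irreducible and $W_x$ is finite, Lemma~\ref{demazure} gives $g\in U$ such that $\delta(c',ge_a)=\delta(c',c)*a$ for all $a$ at once.

Put $e=ge_{w_x}$. Every $ge_a$ lies on a minimal gallery from $c$ to $e$, and hence lies in $A$. There are $|W_x|$ of these alcoves, so they are all the alcoves of $A$ containing $x$.
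\end{proof}

\section{The saturation theorems}

We now formulate the results. Theorem~\ref{twisted} is proved in Sect.~\ref{prooftwisted}, and the remaining statements in Sect.~\ref{proofmain}.

\subsection{Non-emptiness of the fibers}

\begin{thm}\label{main}
Let $\lam_1,\dots,\lam_n\in\Lam^+$ be regular, with $\sum\lam_j\in Q$.
\begin{enumerate}
\item If $n$ is even, the following are equivalent:
\begin{enumerate}
\item $\ul$ satisfies the triangle inequalities;
\item $\PP(\ul)\neq\emptyset$;
\item there are $w_1,\dots,w_n\in W$ such that
$1\in\I\, t^{w_1\lam_1}\,\I\, t^{w_2\lam_2}\,\I\cdots\I\, t^{w_n\lam_n}\,\I$.
\end{enumerate}
\item If $n$ is odd, then $\ul$ satisfies the triangle inequalities if and only if $\PP(2\ul)\ne\emptyset$.
\end{enumerate}
\end{thm}

Condition (c) holds in particular when $\sum w_j\lam_j=0$, which is the hypothesis of the PRV theorem of Kumar and Mathieu (\cite{Ku}, \cite{M}). Thus, once Iwahori subgroups are inserted between the factors, that hypothesis becomes necessary as well as sufficient.

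\begin{cor}\label{tensor}
Let $\ul$ be as in Theorem~\ref{main}, and suppose that it satisfies the triangle inequalities.
\begin{enumerate}
\item If $n$ is even then $c(k_G\ul)\neq0$. If $n$ is odd then $c(2k_G\ul)\ne0$.
\item If $n$ is even, there are $A_j\in O_{\lam_j}$ with sum zero such that each partial sum $A_1+\dots+A_j$ lies in an orbit $O_{\nu_j}$ with $\nu_j\in\lam_1+\dots+\lam_j+Q$.
\end{enumerate}
\end{cor}

For $n=4$ the second assertion is an integrality property of Horn polytopes. Let $\lam,\mu,\lam',\mu'\in\Lam^+$ be regular, with $\lam+\mu-\lam'-\mu'\in Q$. If the moment polytopes of $O_\lam\times O_\mu$ and $O_{\lam'}\times O_{\mu'}$ meet, then they meet in a point of $\lam+\mu+Q$.

\subsection{Refinement}
Here $\Bbbk$ is any algebraically closed field. An automorphism $\varphi$ of $\Bbbk$ acts on $\K$ through the coefficients, and hence on $G(\K)$ and on $\B$. It fixes $\A$ pointwise and preserves $\I$, $\kappa$, $d$ and $\delta$.

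\begin{thm}\label{twisted}
Let $n\geq2$ be even and let $\lam_1,\dots,\lam_n\in\Lam^+$ be regular. Let $b\in G(\K)$ be such that $\kappa(b)$ is the class of $\sum\lam_j$. Suppose that there are points $x_0,\dots,x_n\in\B$ with
$$d(x_{j-1},x_j)=\lam_j\quad(1\le j\le n),\qquad x_n=b\,\varphi(x_0).$$
Then there are $g\in G(\K)$ and $w_1,\dots,w_n\in W$ such that
\begin{equation}\label{product}
g^{-1}b\,\varphi(g)\in\I\, t^{w_1\lam_1}\,\I\, t^{w_2\lam_2}\,\I\cdots\I\, t^{w_n\lam_n}\,\I .
\end{equation}
Moreover, one can choose $g$ so that the alcove $g\mathfrak a$ contains $x_0$.
\end{thm}

\begin{cor}\label{mazur}
Let $\Bbbk=\overline{\mathbb F}_q$ and let $\varphi$ be the Frobenius. Let $n\ge2$ be even, let $\lam_1,\dots,\lam_n\in\Lam^+$ be regular, and put $\mu=\sum\lam_j$. Then \eqref{product} has a solution $(g,w_1,\dots,w_n)$ if and only if $\kappa(b)$ is the class of $\mu$ and the Newton point of $b$ is $\le\mu$.
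\end{cor}

One can read this as a statement about the restriction of scalars of $G$ along an unramified extension of even degree. For a regular coweight of that group, every twisted conjugacy class allowed by Mazur's inequality meets a \emph{maximal} Iwahori double coset of the admissible set.

\subsection{Limits of the results}
Regularity cannot simply be dropped from Theorem~\ref{main}(1). To see this, append a zero coweight to one of the examples mentioned in Sect.~\ref{known}.

The parity is necessary in condition (c). For $G=PGL(2)$ the building is a tree with edges of length $1$. A triangle with sides $2,2,2$ is a tripod with legs of length $1$, so its corners are vertices of the tree. Condition (c) would give such a triangle with corners at midpoints of edges.

We do not determine whether the factor $2$ in Theorem~\ref{main}(2) is needed. Nor do we control the dimension of the component of $\PP(\ul)$ through the point we construct, which is why $k_G$ remains in Corollary~\ref{tensor}(1). In particular, neither conjecture quoted from \cite{KM1} is proved here.

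\section{Proof of Theorem~\ref{twisted}}\label{prooftwisted}

\subsection{The ends of a regular segment}\label{ends}
Let $x,y\in\B$ be such that $d(x,y)=\lam$ is a regular coweight. The segment $[x,y]$ is not parallel to any wall. Its points which are close to $x$, but different from $x$, therefore lie in the interior of one alcove $c^+\in\Al(x)$. We call $c^+$ the \emph{initial} alcove of the segment. The \emph{terminal} alcove $c^-\in\Al(y)$ is defined in the same way. An apartment containing $x$ and $y$ contains the segment, and so it contains $c^+$ and $c^-$.

\begin{lem}\label{transport}
Let $A$ be an apartment containing $x$ and $y$, and let $\tau$ be the translation of $A$ taking $x$ to $y$. For every $c\in\Al(x)$ lying in $A$ one has
$$\delta(c^-,\tau c)=\sigma_\lam\big(w_x\,\delta(c^+,c)\big).$$
\end{lem}

\begin{proof}
For small $\epsilon>0$ the alcoves $c^+$ and $\tau^{-1}c^-$ contain the points $x+\epsilon(y-x)$ and $x-\epsilon(y-x)$ respectively. By regularity, these points are separated by every wall through $x$. Hence $\delta(\tau^{-1}c^-,c^+)=w_x$, and therefore $\delta(\tau^{-1}c^-,c)=w_x\,\delta(c^+,c)$. Now apply \eqref{translate}.
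\end{proof}

\subsection{Moving alcoves along a segment}
In \cite{KLM2} polygons arise from fixed points of compositions of maps, each of which pushes $\B$ toward a prescribed point at infinity. The map below is a variant of these. We start from a given segment, and use the freedom to continue it generically beyond its endpoint.

\begin{prop}\label{push}
Let $x,y,\lam,c^+$ be as in Sect.~\ref{ends}, and let $c'\in\Al(y)$ be arbitrary. There exist a map $\phi:\B\to\B$ and a map $F:W_x\to W_y$ reversing the Bruhat order, with the following properties.
\begin{enumerate}
\item The map $\phi$ does not increase distances, and $\phi(x)=y$. It maps every alcove isometrically onto an alcove, acting on types by $\sigma_\lam$.
\item The alcove $\phi(c)$ depends only on $\delta(c^+,c)$.
\item For $c\in\Al(x)$ one has $\delta(c',\phi(c))=F(\delta(c^+,c))$.
\item Let $c\in\Al(x)$, and let $A'$ be an apartment containing $c$ and $\phi(c)$. Then $\phi$ agrees on $c$ with the translation of $A'$ taking $x$ to $y$. In particular, $d(p,\phi(p))=\lam$ for all $p\in c$.
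\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{generic} to the alcoves $c^-,c'\in\Al(y)$, and let $e\in\Al(y)$ be the resulting alcove. Choose an apartment $A$ containing $c^+$ and $e$. It contains $x$ and $y$, and hence $c^-$. Let $\tau$ be the translation of $A$ taking $x$ to $y$, and set
$$\phi=\tau\circ r_{A,c^+},\qquad F(a)=\delta(c',c^-)*\sigma_\lam(w_x\,a).$$
By \eqref{translate}, $\sigma_\lam$ maps $W_x$ onto $W_y$. Multiplication by $w_x$ reverses the Bruhat order of $W_x$, while $\sigma_\lam$ preserves it. Thus $F$ reverses the order, by \eqref{monotone}.

Properties (1) and (2) follow from the properties of retractions and translations listed in Sect.~\ref{apartments}. Now let $c\in\Al(x)$. The alcove $r_{A,c^+}(c)$ contains $x$, and it has the same position relative to $c^+$ as $c$ does. Lemma~\ref{transport} therefore gives
\begin{equation}\label{position}
\delta(c^-,\phi(c))=\sigma_\lam\big(w_x\,\delta(c^+,c)\big).
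\end{equation}
The alcove $\phi(c)$ lies in $A$ and contains $y$. Hence (3) follows from \eqref{position} and the choice of $e$.

For (4), note that $A'$ contains $x$ and $y$, and hence $c^-$. Let $\tau'$ be its translation taking $x$ to $y$. By Lemma~\ref{transport} for $A'$, together with \eqref{position}, the alcoves $\tau'c$ and $\phi(c)$ of $A'$ have the same position relative to $c^-$. They are therefore equal. Both $\tau'$ and $\phi$ map $c$ isometrically onto this alcove and act on types by $\sigma_\lam$. So they agree on the vertices of $c$, and hence on $c$.
\end{proof}

\subsection{The return map}\label{return}
Let $\ul$, $b$, $\varphi$ and $x_0,\dots,x_n$ be as in Theorem~\ref{twisted}, but allow $n$ to have either parity for the moment. Let $\theta$ be the automorphism $p\mapsto b\,\varphi(p)$ of $\B$. It acts on types by $\sigma=\sigma_{\lam_1+\dots+\lam_n}$.

For $0\le j<n$ let $c_j^+\in\Al(x_j)$ be the initial alcove of $[x_j,x_{j+1}]$, and put $c_n^+=\theta(c_0^+)\in\Al(x_n)$. For $1\le j\le n$ apply Proposition~\ref{push} to the segment $[x_{j-1},x_j]$ and the alcove $c'=c_j^+$. We obtain maps $\phi_j$ and $F_j:W_{x_{j-1}}\to W_{x_j}$. Set
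$$\Phi=\theta^{-1}\circ\phi_n\circ\dots\circ\phi_1,\qquad F=\sigma^{-1}\circ F_n\circ\dots\circ F_1 .$$
The map $\Phi$ fixes $x_0$ and does not increase distances. It maps alcoves isometrically onto alcoves and preserves types. The map $F$ sends $W_{x_0}$ to itself, and Proposition~\ref{push}(3) gives
\begin{equation}\label{conjugacy}
\delta(c_0^+,\Phi(c))=F(\delta(c_0^+,c))\qquad\text{for all }c\in\Al(x_0).
\end{equation}

\begin{prop}\label{fixed}
If $n$ is even, then $\Phi$ fixes pointwise some alcove in $\Al(x_0)$. If $n$ is odd, the same is true of $\Phi^2$.
\end{prop}

\begin{proof}
Let $m=1$ if $n$ is even and $m=2$ if $n$ is odd. The map $F^m$ is composed of an even number of order-reversing maps and of some order-preserving ones. So it preserves the Bruhat order. Since $1$ is the least element of $W_{x_0}$, we get
$$1\le F^m(1)\le F^{2m}(1)\le\cdots .$$
The group $W_{x_0}$ is finite, so this sequence stabilizes at an element $a$ with $F^m(a)=a$. (This is the finite case of the Knaster--Tarski argument.)

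Choose $f\in\Al(x_0)$ with $\delta(c_0^+,f)=a$, and put $c=\Phi^m(f)\in\Al(x_0)$. By \eqref{conjugacy} we also have $\delta(c_0^+,c)=a$. Proposition~\ref{push}(2) now gives $\phi_1(c)=\phi_1(f)$. Hence $\Phi^m(c)=\Phi^m(f)=c$. Since $\Phi^m$ is isometric on $c$ and preserves types, it fixes $c$ pointwise.
\end{proof}

\subsection{End of the proof}
Let $n$ be even and let $c_0\in\Al(x_0)$ be fixed by $\Phi$. Put $c_j=\phi_j(c_{j-1})\in\Al(x_j)$, so that $c_n=\theta(c_0)$. Choose $g_0\in G(\K)$ with $g_0\mathfrak a=c_0$. We construct inductively $g_j\in G(\K)$ and $w_j\in W$ such that
$$g_j\mathfrak a=c_j,\qquad g_{j-1}^{-1}g_j\in\I\,t^{w_j\lam_j}.$$

Suppose that $g_{j-1}$ has been chosen. An apartment containing $c_{j-1}$ and $c_j$ has the form $g_{j-1}h\A$ with $h\in\I$. By Proposition~\ref{push}(4), $c_j$ is obtained from $c_{j-1}$ by the translation of this apartment taking $x_{j-1}$ to $x_j$. Since $d$ is $G(\K)$-invariant, this translation corresponds under $g_{j-1}h$ to the translation of $\A$ by some $w_j\lam_j$. We may therefore take $g_j=g_{j-1}h\,t^{w_j\lam_j}$.

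Finally, $g_n\mathfrak a=\theta(c_0)=b\,\varphi(g_0)\mathfrak a$, and the hypothesis on $\kappa(b)$ gives $\kappa(g_n)=\kappa(b\,\varphi(g_0))$. By \eqref{iwahori} we have $b\,\varphi(g_0)\in g_n\I$. Thus
$$g_0^{-1}b\,\varphi(g_0)\in(g_0^{-1}g_1)(g_1^{-1}g_2)\cdots(g_{n-1}^{-1}g_n)\,\I,$$
which gives \eqref{product} with $g=g_0$. Theorem~\ref{twisted} is proved.

\section{Proof of Theorem~\ref{main} and of the corollaries}\label{proofmain}

\subsection{An even number of coweights}
Condition (c) implies (b), because $\I\,t^{w\lam}\,\I\subset G(\OO)t^\lam G(\OO)$. Condition (b) implies (a) by Theorem~\ref{cone}. If (a) holds, Theorem~\ref{cone}(4) provides points $x_0,\dots,x_n=x_0$. Theorem~\ref{twisted}, with $b=1$ and $\varphi=\mathrm{id}$, then gives (c).

\subsection{An odd number of coweights}
If $\PP(2\ul)\neq\emptyset$, then $\ul$ satisfies the triangle inequalities by Theorem~\ref{cone}. Conversely, choose $x_0,\dots,x_n=x_0$ as in Theorem~\ref{cone}(4). Form the map $\Phi$ of Sect.~\ref{return} with $b=1$ and $\varphi=\mathrm{id}$.

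By Proposition~\ref{fixed}, $\Phi^2$ fixes pointwise an alcove $c\in\Al(x_0)$. Let $p$ be a vertex of $c$ belonging to $\Gr$, and put $p'=\Phi(p)$. Since $\Phi$ preserves types, $p'$ belongs to $\Gr$ as well. The map $\Phi$ interchanges $p$ and $p'$ and does not increase distances. Midpoints in $\B$ are unique, so $\Phi$ fixes the midpoint $y_0$ of $[p,p']$.

Both $c$ and $\Phi(c)$ belong to $\Al(x_0)$. The union of the alcoves in $\Al(x_0)$ is convex, so $y_0$ lies in one of them. Put $y_j=\phi_j(y_{j-1})$. By induction $y_j$ lies in an alcove of $\Al(x_j)$, and Proposition~\ref{push}(4) gives
$$d(y_{j-1},y_j)=\lam_j,\qquad y_n=\Phi(y_0)=y_0 .$$

Now let $\K'=\CC((s))$ with $s^2=t$. Let $\B'$, $d'$, $o'$ and $\Gr'$ be the corresponding objects over $\K'$. The natural embedding $\B\to\B'$ is $G(\K)$-equivariant, and on standard apartments it is multiplication by $2$. Hence $d'(y_{j-1},y_j)=2\lam_j$.

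Write $p=g\cdot o$ and $p'=gt^\eta\cdot o$ with $g\in G(\K)$ and $\eta\in\Lam^+$. Then the image of $y_0$ in $\B'$ is $gs^\eta\cdot o'$, which lies in $\Gr'$. A point whose vector distance from a point of $\Gr'$ is a coweight lies in $\Gr'$ itself. Thus all the $y_j$ lie in $\Gr'$. Moving $y_0$ to $o'$ by an element of $G(\K')$, we obtain a point of the fiber $\PP(2\ul)$ formed over $\K'$. Since $\K'\simeq\K$, this proves Theorem~\ref{main}(2).

\subsection{Proof of Corollary~\ref{tensor}}
Let $n$ be even. By Theorem~\ref{main} there are points $o=p_0,p_1,\dots,p_n=o$ of $\Gr$ with $d(p_{j-1},p_j)=\lam_j$. Put $\nu_j=d(o,p_j)$. Then $\nu_0=\nu_n=0$, and
$$t^{\nu_j}\in G(\OO)t^{\nu_{j-1}}G(\OO)t^{\lam_j}G(\OO).$$
In particular $\nu_j\in\lam_1+\dots+\lam_j+Q$. By Theorem~\ref{KM}, $V(k_G\nu_j)$ occurs in $V(k_G\nu_{j-1})\otimes V(k_G\lam_j)$ for each $j$. Hence $c(k_G\ul)\neq0$. For odd $n$ the same argument applies to $2\ul$. This proves (1).

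By Theorem~\ref{cone} for triples, the same inclusions give $O_{\nu_j}\subset O_{\nu_{j-1}}+O_{\lam_j}$. The compact group is transitive on $O_{\nu_{j-1}}$. So for every $S\in O_{\nu_{j-1}}$ there is $A_j\in O_{\lam_j}$ with $S+A_j\in O_{\nu_j}$. Choosing $A_1,\dots,A_n$ one after another proves (2).

\subsection{Proof of Corollary~\ref{mazur}}
We use Mazur's inequality and its converse (cf.\ \cite{RR}, \cite{Ga}). For $\nu\in\Lam^+$, they say that $g^{-1}b\,\varphi(g)\in G(\OO)t^\nu G(\OO)$ for some $g$ if and only if $\kappa(b)$ is the class of $\nu$ and the Newton point of $b$ is $\le\nu$.

The right hand side of \eqref{product} lies in the union of the cosets $G(\OO)t^\nu G(\OO)$ with $\nu\le\mu$ and $\mu-\nu\in Q$. Hence the conditions of the corollary are necessary.

Conversely, suppose that they hold. Then there is $x_0\in\Gr$ with $d(x_0,b\,\varphi(x_0))=\mu$. Choose $h\in G(\K)$ with $x_0=h\cdot o$ and $b\,\varphi(x_0)=ht^\mu\cdot o$. The points $x_j=ht^{\lam_1+\dots+\lam_j}\cdot o$ satisfy the hypotheses of Theorem~\ref{twisted}, which gives a solution of \eqref{product}.

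\end{document}
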